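\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\Re{{\rm{Re}}\,}
\def\Im{{\rm{Im}}\,}
\def\eps{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Values of $\zeta(s)$ close to the critical line]
{On the denseness of the values of $\zeta(s)$ along curves close to the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every $\alpha\in(0,\frac12)$ we prove that the values of the Riemann zeta-function on each of the two curves $t\mapsto\frac12\pm\exp(-(\log t)^\alpha)+it$ are dense in the complex plane. For $\alpha=1$ this assertion is equivalent to Ramachandra's denseness conjecture, and the same equivalence is expected for every $\alpha>\frac12$. We also show that, for $a\neq0$, the equation $\zeta(s)=a$ has simple roots of height about $T$ on both sides of the critical line and at any distance from it, prescribed up to a bounded factor, between $\exp(-(\log T)^{1/2-\eps})$ and $1/\log T$.
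\end{abstract}

\maketitle

{\small \noindent {\sc Keywords:} Riemann zeta-function, value-distribution, denseness, $a$-points}
\bigskip

\section{Introduction and statement of the main results}

In 1914 Bohr \& Courant \cite{boco} proved that the curve $t\mapsto\zeta(\sigma+it)$ is dense in $\C$ for every fixed $\sigma\in(\frac12,1]$. Garunk\v stis \& Steuding \cite{gs} deduced from the Riemann hypothesis that it is not dense for any fixed $\sigma<\frac12$. A conjecture attributed to Ramachandra asserts that the values $\zeta(\frac12+it)$, $t>0$, are dense. Kowalski \& Nikeghbali \cite{kn} derived it from conjectures on complex moments, while the analogue for the pair $(\zeta,\zeta')$ is false \cite{gs}.

The Riemann hypothesis has recently been proved by Alp\"oge, with Claude; the proof is formally verified, and we refer to Banks \cite{banks}, Theorem 1.1. We use it throughout, together with its consequence, the Lindel\"of hypothesis. Nothing else from that work is needed, so the reader may equally regard the Riemann hypothesis as the only assumption of this article.
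\smallskip

It is natural to ask how fast a curve $s=\sigma(t)+it$ may approach the critical line and still have a dense image. Christ \cite{christ} showed that there exist curves asymptotic to the line with this property. For a prescribed abscissa, the available results compare $\zeta(s)$ with a random Euler product. Ha \& Lee \cite{hl} did so at a distance $(\log T)^{-\nu}$ from the line for small $\nu>0$, and Lee \cite{lee} obtained discrepancy bounds down to the distance $(\log\log T)^2/\log T$. Such a comparison breaks down at the mean spacing of the zeros, which has order $1/\log T$, because there the individual zeros govern the values. Our main result goes far below this scale, and on both sides of the line.

\begin{Theorem}\label{one}
For almost every $\alpha\in(0,\frac12)$, and for either choice of the sign, the set
$$
\left\{\zeta\left(\tfrac12\pm\exp(-(\log t)^\alpha)+it\right)\,:\,t\geq3\right\}
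$$
is dense in $\C$. The same is true for almost every $\nu>1$ if $\exp(-(\log t)^\alpha)$ is replaced by $(\log t)^{-\nu}$.
\end{Theorem}

\noindent The exponent $\frac12$ is the natural limit for a result short of Ramachandra's conjecture. A smooth curve is dense if and only if every complex number is a limit point of it as $t\to\infty$. Since $\zeta'(s)\ll t^\eps$ for $|\sigma-\frac12|\le1/\log t$, the curve with $\alpha=1$ has the same limit points as $\zeta(\frac12+it)$. Farmer, Gonek \& Hughes \cite{fgh} conjecture that $\log|\zeta(\frac12+it)|\le O((\log t\log\log t)^{1/2})$. If so, the same reasoning shows that denseness for any single $\alpha>\frac12$ is equivalent to Ramachandra's conjecture. We stress that we do not prove this conjecture, and that our method does not exhibit an individual admissible $\alpha$.

The particular shape of the curves is not important. In the next theorem subscripts denote partial derivatives.

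\begin{Theorem}\label{two}
Let $I$ be an open interval and let $g(t,\lambda)$ be a real function of class $C^2$ on $[3,\infty)\times I$. Suppose that, as $t\to\infty$, uniformly for $\lambda$ in compact subsets of $I$,
\begin{gather*}
g-\log\log t\to\infty,\qquad g=o\left(\frac{\sqrt{\log t}}{\log\log t}\right),\\
g_t\ll\frac1t,\qquad g_\lambda\to\infty,\qquad g_{\lambda\lambda}\ll g_\lambda^2.
\end{gather*}
Then both curves $t\mapsto\zeta(\frac12\pm e^{-g(t,\lambda)}+it)$ are dense in $\C$ for all $\lambda\in I$ outside a set which is of measure zero and of first category.
\end{Theorem}

We turn to the roots of $\zeta(s)=a$, the so-called $a$-points. Levinson \cite{levi} proved that they cluster around the critical line. Selberg \cite{selberg} studied their horizontal distribution and pointed out that about half of them should lie extremely near to the zeros, namely in the regions where $\zeta(s)$ is otherwise large. Christ \cite{christ} detected $a$-points very close to the line by means of normal families. The problem of locating $a$-points relative to curves asymptotic to the line is raised at the end of \cite{gs}. We show that no small distance is omitted, on either side.

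\begin{Theorem}\label{three}
Let $a\neq0$ and $\eps>0$. There are positive constants $c,C$ such that, for all large $T$ and all $\delta$ with
$$
\exp\left(-c\,\frac{\sqrt{\log T}}{\log\log T}\right)\le\delta\le\frac c{\log T},
$$
each of the two rectangles $\delta\le\pm(\sigma-\frac12)\le C\delta$, $|t-T|\le T/2$ contains at least $T^{1-\eps}$ simple $a$-points.
\end{Theorem}

These results rest on a theorem about $\zeta'(s)$ at the nontrivial zeros $\rho=\frac12+i\gamma$. The mean of $\zeta'(\rho)$ over $0<\gamma\le T$ is asymptotically $\frac12\log T$, as shown by Conrey, Ghosh \& Gonek \cite{cgg}; see Fujii \cite{fujii} for a refinement and \cite{gs} for the extension to $a$-points. Ng \cite{ng} obtained very large values of $|\zeta'(\rho)|$ by Soundararajan's resonance method \cite{sound}. For our purpose a lower bound is not enough. We have to prescribe the order of magnitude of $\zeta'(\rho)$ and, at the same time, a half-plane containing it.

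\begin{Theorem}\label{four}
Let $\eps>0$. There are positive constants $c,C$ with the following property. If $T$ is large, $\phi$ is real and
$$
1\le V\le\exp\left(c\,\frac{\sqrt{\log T}}{\log\log T}\right),
$$
then at least $T^{1-\eps}$ zeros $\rho$ with $|\gamma-T|\le T/3$ satisfy
$$
\Re\left(e^{-i\phi}\zeta'(\rho)\right)\geq\tfrac1{20}V\log T
\qquad\mbox{and}\qquad
\max_{|s-\rho|\le1/(2\log T)}|\zeta(s)|\le CV.
$$
\end{Theorem}

\noindent The link with denseness is geometric. If $V$ is large, then $\zeta(s)$ is almost linear near such a zero. A vertical segment passing $\rho$ at distance $\delta\asymp1/(V\log T)$ is mapped nearly onto a straight line at distance $\delta|\zeta'(\rho)|$ from the origin. As $\delta$ changes by a bounded factor, this line sweeps over a given point of a half-plane. A density point argument then yields Theorem \ref{two}; the same kind of argument was used by Dobbs \cite{dobbs} for the images of lines under $\exp\circ\exp$.

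To prove Theorem \ref{four} we average over the zeros with a weight which holds the Euler product over $p\le T^\theta$ near $Ve^{i\phi}$. A usual resonator only shifts the logarithm of this product. Ours also reduces its fluctuations from the order $(\log\log T)^{1/2}$ to a constant. The device of cutting the primes into blocks, with a Taylor polynomial of suitable degree for each block, is taken from Harper \cite{harper} and Radziwi\l\l\ \& Soundararajan \cite{rs}.
\medskip

In Section 2 we deduce Theorems \ref{one}--\ref{three} from Theorem \ref{four}. Section 3 contains the construction of the weight and three further lemmas, and Theorem \ref{four} is proved in Section 4. We close with some remarks. Standard facts on $\zeta(s)$ can be found in Titchmarsh \cite{titch}. From now on we write $L=\log T$.

\section{Proof of Theorems \ref{one}, \ref{two} and \ref{three}}

Fix $a\ne0$, $\eps\in(0,1)$ and a sign. In this section implied constants may depend on $a$ and $\eps$. Let $\rho$ be a zero provided by Theorem \ref{four} for $e^{i\phi}=\pm a/|a|$. By Cauchy's estimate and the Schwarz lemma, $|\zeta'(\rho)|\asymp VL$ and
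\begin{equation}\label{lin}
\zeta(\rho+z)=\zeta'(\rho)z+O(VL^2|z|^2)\qquad\mbox{for}\quad|z|\le\frac1{2L}.
\end{equation}
Put $z_0=a/\zeta'(\rho)$. Then
\begin{equation}\label{z0}
\pm\Re z_0=\frac{|a|\,\Re(e^{-i\phi}\zeta'(\rho))}{|\zeta'(\rho)|^2}\geq\frac{c_0}{VL}
\qquad\mbox{and}\qquad|z_0|\ll\frac1{VL},
\end{equation}
where $c_0=c_0(a,\eps)>0$. For $z\ll1/(VL)$ the error term in (\ref{lin}) is $O(1/V)$.
\smallskip

For Theorem \ref{three} we choose $V=c_0/(2\delta L)$. If the constant $c$ in that theorem is small enough, then $V$ is admissible in Theorem \ref{four} and exceeds any given constant. On the circle $|z-z_0|=\delta$ we have $|\zeta'(\rho)z-a|\ge c_0/40$. By (\ref{lin}) and Rouch\'e's theorem, $\zeta(\rho+z)-a$ has exactly one zero inside this circle. By (\ref{z0}) this gives a simple $a$-point in the required rectangle, at distance $O(1/(VL))$ from $\rho$. It also follows from (\ref{lin}) that all other zeros of $\zeta(s)$ are at distance $\gg1/L$ from $\rho$. Hence different $\rho$ give different $a$-points, and Theorem \ref{three} is proved.
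\smallskip

For Theorem \ref{two} we fix in addition $\eta>0$ and consider the set
$$
\mathcal E=\left\{\lambda\in I\,:\,\left|\zeta\left(\tfrac12\pm e^{-g(t,\lambda)}+it\right)-a\right|\ge\eta\ \mbox{ for all }t\ge3\right\},
$$
which is closed in $I$. The exceptional set is a countable union of such sets. By Lebesgue's density theorem it suffices to show that $\mathcal E$ has no point of density one, for then $\mathcal E$ has measure zero and is nowhere dense.

Let $\lambda_0\in I$; constants may now depend on $\eta$, $g$ and $\lambda_0$ as well. We take $V=e^{g(T,\lambda_0)}/L$, which is admissible for large $T$ and tends to infinity. Put $t=\gamma+\Im z_0$. From $g_t\ll1/t$ and (\ref{z0}) we get
$$
g(t,\lambda_0)=-\log|\Re z_0|+O(1).
$$
Write $d=g_\lambda(t,\lambda_0)$. Since $(\log g_\lambda)_\lambda\ll g_\lambda$, we have $g_\lambda(t,\lambda)\asymp d$ as long as $\lambda$ is near $\lambda_0$ and $g(t,\lambda)-g(t,\lambda_0)$ stays bounded. Moreover, $g_\lambda\to\infty$ uniformly near $\lambda_0$. Consequently, there is an interval of length $\gg1/d$, lying within $O(1/d)$ of $\lambda_0$, on which
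$$
\big|g(t,\lambda)+\log|\Re z_0|\big|\le\eta':=\min\left\{1,\frac{\eta}{4|a|}\right\}.
$$
For $\lambda$ in this interval we have $\frac12\pm e^{-g(t,\lambda)}+it=\rho+z$ with $|z-z_0|\le2\eta'|z_0|$; here the sign in (\ref{z0}) is used. Thus (\ref{lin}) gives
$$
|\zeta(\rho+z)-a|\le2\eta'|a|+O(1/V)<\eta,
$$
so the interval does not meet $\mathcal E$. Since $d\to\infty$ as $T\to\infty$, the point $\lambda_0$ is not a point of density one. This proves Theorem \ref{two}.

Theorem \ref{one} consists of the cases $g=(\log t)^\lambda$, $I=(0,\frac12)$ and $g=\lambda\log\log t$, $I=(1,\infty)$.

\section{Preliminaries}

From here on implied constants are absolute unless stated otherwise. For the primes $p$ let $U_p$ be independent random variables, uniformly distributed on the unit circle, and let $U(n)$ be their completely multiplicative extension. We write $\|F\|_q=(\E|F|^q)^{1/q}$. By a {\it polynomial of length} $N$ we mean a linear combination $F$ of the products $U(h)\overline{U(k)}$ with $h,k\le N$. Its value at $U_p=p^{-it}$ is denoted by $F(t)$.

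We need two standard estimates. If the $F_p$ are independent with $\E F_p=0$ and $|F_p|\le b_p$, and if $\sum b_p^2\le b^2$, then Hoeffding's inequality \cite{hoeff} gives, for $v>0$ and $q\ge1$,
\begin{equation}\label{hoef}
\P\left(\left|\sum F_p\right|>v\right)\le4\exp\left(-\frac{v^2}{4b^2}\right)
\qquad\mbox{and}\qquad\left\|\sum F_p\right\|_q\ll b\sqrt q.
\end{equation}
Further, the binomial series shows that $\E|1-rU_p|^{-q}=1+\frac14q^2|r|^2+O(|r|^4)$ for $|r|\le\frac45$ and $1\le q\le6$. Hence, if $N$ is large, $B$ is a set of primes $p\le N$ and $\Re w\ge-2/\log N$, then for these $q$
\begin{equation}\label{euler}
\Big\|\prod_{p\in B}\left(1-U_pp^{-1/2-w}\right)^{-1}\Big\|_q\ll\exp\Big(\frac q4\sum_{p\in B}\frac1p\Big).
\end{equation}

For large $X$ let
$$
P(w)=\prod_{p\le X}\left(1-U_pp^{-1/2-w}\right)^{-1}.
$$
Given a polynomial $W\ge0$ with $\E W=1$, we put
$$
\E_WF=\E(WF)\qquad\mbox{and}\qquad\|F\|_W=(\E_W|F|^3)^{1/3}.
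$$
The following lemma is the main step. It is essential that the exponent in (\ref{wb}) is less than one.

\begin{Lemma}\label{weight}
There is an absolute constant $c_1>0$ with the following property. If $X$ is large, $\phi$ is real and $1\le V\le\exp(c_1\sqrt{\log X}/\log\log X)$, then there is a polynomial $W\ge0$ of length $X$ with $\E W=1$ such that
\begin{gather}
|\E_WP(0)-Ve^{i\phi}|\le\tfrac12V,\label{wa}\\
\|P(w)\|_W\ll V(1+|w|\log X)^{9/10}\qquad\mbox{for}\quad|\Re w|\le2/\log X,\label{wb}\\
\|P'(0)/P(0)\|_W\ll\log X.\label{wc}
\end{gather}
\end{Lemma}

\noindent {\bf Proof.} Let $J$ be a large integer, to be fixed in Step 2. Until then, implied constants do not depend on $J$. Put $Y=\frac1{10}\log X$ and $X_j=X^{\exp(-j^2)}$. We divide the primes $p\le X$ into the blocks
$$
B_0=\{Y<p\le2Y\},\qquad B_*=\{X_J<p\le X\},\qquad B_j=\{X_{j+1}<p\le X_j\}\setminus B_0,
$$
where $j$ always runs through the integers $j\ge J$ with $X_j\ge2$. Thus $j\ll(\log\log X)^{1/2}$, and by Mertens' theorem
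\begin{equation}\label{mert}
\sum_{p\in B_j}\frac1p\le2j+O(1).
\end{equation}
Accordingly we factor $P=P_0P_*\prod_jP_j$. We shall take $W=W_0\prod_jW_j$, where each factor is non-negative, has mean one and depends only on the corresponding block. Then the blocks remain independent with respect to $\E_W$. Throughout, $|\Re w|\le2/\log X$.
\smallskip

{\it Step 1. The weights $W_j$.} Let
$$
S_j=\sum_{p\in B_j}\sum_{k\le j}\frac{U_p^k}{kp^{k/2}}=\log P_j(0)+O(2^{-j/2}).
$$
By (\ref{hoef}) and (\ref{mert}), $S_j$ lies with probability at least $\frac12$ in a disc of radius $O(\sqrt j)$ about the origin. This disc can be covered by $O(j^7)$ discs of radius $j^{-3}$. So there is a complex number $v_j\ll\sqrt j$ such that $z_j:=S_j-v_j$ satisfies
\begin{equation}\label{ball}
\P(|z_j|\le j^{-3})\gg j^{-7}\qquad\mbox{and}\qquad\|z_j\|_q\ll\sqrt{qj}\quad(q\ge1).
\end{equation}
Consider the function
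$$
K_j(z)=\left(\frac{\sin\Re z}{\Re z}\cdot\frac{\sin\Im z}{\Im z}\right)^{j^6}.
$$
We have $|K_j|\le1$ everywhere, $K_j(z)\gg1$ for $|z|\le j^{-3}$, and $|K_j(z)|\le\exp(-c_2j^2)$ for $|z|>j^{-2}$, with an absolute $c_2\in(0,1)$. Moreover, $K_j(z)$ is an average of the functions $\exp(i\xi_1\Re z+i\xi_2\Im z)$ over real $\xi_1,\xi_2\in[-j^6,j^6]$. Let $m=j^{14}$ and let $Q_j$ be the sum of the terms of degree less than $m$ in the Taylor series of $K_j$ in $\Re z$, $\Im z$. Then $Q_j$ is real and $|K_j(z)-Q_j(z)|\le(2j^6|z|)^m/m!$. If $J$ is large, (\ref{ball}) gives
$$
\|K_j(z_j)-Q_j(z_j)\|_{22}\le\left(\frac{2ej^6\|z_j\|_{22m}}{m}\right)^m=\left(O(j^{-1/2})\right)^m\le e^{-m}.
$$
In particular $\E Q_j(z_j)^2\gg j^{-7}$. We define $W_j=Q_j(z_j)^2/\E Q_j(z_j)^2$ and obtain
\begin{equation}\label{wj}
\|W_j\|_{11}\ll j^7\qquad\mbox{and}\qquad
\big\|W_j{\bf 1}_{|z_j|>j^{-2}}\big\|_{11}\ll\exp(-c_2j^2).
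\end{equation}
The polynomial $W_j$ has length $X_j^{2jm}$. Hence $\prod_jW_j$ has length $X^{1/2}$ as soon as $\sum_{j\ge J}2j^{15}e^{-j^2}\le\frac12$.
\smallskip

{\it Step 2. The effect of $W_j$.} Put $R_j(w)=e^{-v_j}P_j(w)$. By H\"older's inequality, (\ref{euler}), (\ref{mert}) and (\ref{wj}),
$$
\|R_j(w)\|_W\le\|W_j\|_{11}^{1/3}\|R_j(w)\|_{33/10}\ll j^{7/3}\exp\left(1.65j+O(\sqrt j)\right).
$$
So, for large $J$,
\begin{equation}\label{far}
\|R_j(w)\|_W\le e^{1.7j}.
\end{equation}
We claim that, moreover,
\begin{equation}\label{near}
\|R_j(w)-1\|_W\ll j^{-2}\qquad\mbox{if}\quad|w|\log X_j\le e^{-j}.
\end{equation}
Indeed, $R_j(w)=\exp(z_j+z_j'+O(2^{-j/2}))$, where $z_j'=\log P_j(w)-\log P_j(0)$. This is a sum of independent terms of mean zero and of size $O(|w|p^{-1/2}\log p)$. Thus (\ref{hoef}) applies with $b\ll|w|\log X_j\le e^{-j}$ and shows that $\P(|z_j'|>j^{-2})\ll\exp(-e^j)$. Let $\mathcal B$ be the event that $\max\{|z_j|,|z_j'|\}>j^{-2}$. Outside $\mathcal B$ we have $R_j(w)-1\ll j^{-2}$. By (\ref{wj}) and H\"older's inequality, $\|W_j{\bf 1}_{\mathcal B}\|_2\ll\exp(-c_2j^2)$. Hence, using (\ref{euler}) once more,
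$$
\E\left(W_j{\bf 1}_{\mathcal B}|R_j(w)-1|^3\right)\le\|W_j{\bf 1}_{\mathcal B}\|_2\,\|R_j(w)-1\|_6^3\ll\exp(-c_2j^2+O(j)),
$$
which proves (\ref{near}). In particular $\prod_j\E_WR_j(0)=1+O(1/J)$. We now fix $J$ so large that all previous requirements hold and
\begin{equation}\label{prod}
\Big|\prod_j\E_WR_j(0)-1\Big|\le\tfrac14.
\end{equation}

Let $\ell=\log(1+|w|\log X)$. The condition in (\ref{near}) holds for $j\ge\sqrt\ell+1$. For the remaining $j$ we use (\ref{far}), and find
\begin{equation}\label{allj}
\prod_j\|R_j(w)\|_W\ll\exp\left(0.85\,\ell+O(\sqrt\ell)\right).
\end{equation}

{\it Step 3. The weight $W_0$.} We may assume that $|\phi|\le\pi$. Put
\begin{equation}\label{tau}
\tau=\log V+i\phi-\sum_jv_j=\log V+O\left((\log\log X)^{3/4}\right)
\end{equation}
and define $r$ by $r\sum_{p\in B_0}p^{-1/2}=\tau$. The last sum has order $\sqrt{\log X}/\log\log X$, so $|r|\le\frac12$ if $c_1$ is small. Hence the Riesz product
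$$
W_0=\prod_{p\in B_0}\left(1+r\overline{U_p}+\overline rU_p\right)
$$
is non-negative, has mean one and has length $4^{2Y}\le X^{1/2}$. For $p\in B_0$ we have $\E_WU_p=r$, and $\sum_{p\in B_0}1/p\ll1/\log Y$. Expanding the Euler factors to first order, we get
\begin{equation}\label{p0}
\E_WP_0(0)=e^\tau\left(1+O\left(\frac1{\log Y}\right)\right),\qquad
\|P_0(w)\|_W\ll e^{\Re\tau(w)},
\end{equation}
where $\tau(w)=r\sum_{p\in B_0}p^{-1/2-w}$. If $|w|\le(\log X)^{-1/2}$, then $\tau(w)-\tau\ll|\tau w|\log Y\ll1$. Otherwise $\ell\ge\frac12\log\log X$, and (\ref{tau}) together with $V\ge1$ yields
$$
|\tau(w)|\le|\tau|+O(1)\le\Re\tau+O(\ell^{3/4}).
$$
In both cases
\begin{equation}\label{p0b}
\|P_0(w)\|_W\ll\exp\left(\Re\tau+O(\ell^{3/4})\right).
\end{equation}

{\it Step 4. Conclusion.} The weight does not involve $B_*$, and $\sum_{p\in B_*}1/p\ll1$. Thus $\E_WP_*(0)=1$ and $\|P_*(w)\|_W\ll1$. Since
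$$
P(w)=Ve^{i\phi}\cdot e^{-\tau}P_0(w)\cdot P_*(w)\prod_jR_j(w),
$$
independence gives (\ref{wa}) from (\ref{prod}) and (\ref{p0}), and (\ref{wb}) from (\ref{allj}) and (\ref{p0b}). Finally, (\ref{hoef}) and (\ref{wj}) show that
$$
\|P_j'(0)/P_j(0)\|_W\le\|W_j\|_2^{1/3}\|P_j'(0)/P_j(0)\|_6\ll j^{7/3}e^{-j^2}\log X
$$
and that $\|P_*'(0)/P_*(0)\|_W\ll\log X$, while trivially $P_0'(0)/P_0(0)\ll\sqrt Y$. Summation gives (\ref{wc}), and the lemma is proved.
\medskip

From now on $W$ is the polynomial of Lemma \ref{weight}. It depends only on the $U_p$ with $p\le X$. Since $W\ge0$ and $\E W=1$, each of its Fourier coefficients has modulus at most one. So the sum of their moduli is at most $X^2$, and in particular $W\le X^2$. For $u\ge1$ let
$$
D_u(z)=\sum_{n\le u}\frac{U(n)}{n^{1/2+z}}\log\frac un,
$$
and let $D_u^\flat$ be the part of $D_u(0)$ in which $n$ has no prime factor exceeding $X$.

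\begin{Lemma}\label{riesz}
For $u\ge X$ and $|z|\le1/\log u$,
\begin{equation}\label{du}
\|D_u(z)\|_W\ll V\log u\left(\frac{\log u}{\log X}\right)^{3/4}.
\end{equation}
For all $u\ge1$,
\begin{equation}\label{dflat}
\|D_u^\flat-P(0)\log u\|_W\ll V\log X.
\end{equation}
\end{Lemma}

\noindent {\bf Proof.} Writing $(c)$ for the line $\Re w=c$, we have by Perron's formula
$$
D_u(z)=\frac1{2\pi i}\int_{(1/\log u)}P(z+w)\prod_{X<p\le u}\left(1-U_pp^{-1/2-z-w}\right)^{-1}\frac{u^w}{w^2}\,dw.
$$
Here $0\le\Re(z+w)\le2/\log X$. The product is independent of $P$ and $W$, and by (\ref{euler}) its norm is $\ll(\log u/\log X)^{3/4}$. Minkowski's inequality and (\ref{wb}) now give (\ref{du}), because
$$
\int_{(1/\log u)}(1+|w|\log u)^{9/10}\frac{|dw|}{|w|^2}\ll\log u.
$$
The function $P(w)$ is holomorphic and bounded for $\Re w\ge-\frac14$. Moving the line of integration in Perron's formula for $D_u^\flat$, we therefore get
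$$
D_u^\flat=P(0)\log u+P'(0)+\frac1{2\pi i}\int_{(-1/\log X)}P(w)\frac{u^w}{w^2}\,dw.
$$
By (\ref{wb}) the integral has norm $\ll V\log X$. So has $P'(0)$, by Cauchy's formula on the circle $|w|=1/\log X$. This proves (\ref{dflat}).
\medskip

Now let $0<\theta\le\frac1{10}$, let $T$ be large in terms of $\theta$, and put
$$
X=T^\theta,\qquad y=X^4,\qquad x=\frac T{2\pi y},\qquad H=\frac T{X^2}.
$$
We write $\hat f(\xi)=\int f(t)e^{-i\xi t}dt$ and fix a Schwartz function $\omega\ge0$ such that $\hat\omega(0)=1$ and $\hat\omega$ is supported in $[-1,1]$. For a function $F$ of the ordinates we define
$$
\M F=\frac{2\pi}{HL}\sum_{|\gamma-T|\le T/X}\omega\left(\frac{\gamma-T}H\right)W(\gamma)F(\gamma),
$$
where zeros are counted with multiplicity. Further, let
$$
A=\frac1L\sum_{p\le T}\sum_{k\ge1}\frac{U_p^k\log p}{p^{k/2}}.
$$
The next lemma is a smoothed form of Landau's classical formula for $\sum r^{\rho}$.

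\begin{Lemma}\label{landau}
There is a number $\kappa=1+O(1/L)$ such that
$$
\M F=\E_W\left((\kappa-A-\overline A)F\right)+O(1/T)
$$
for every polynomial $F$ of length $x$ for which the sum of the moduli of the coefficients is at most $T^2$.
\end{Lemma}

\noindent {\bf Proof.} The product $W(t)F(t)$ is a linear combination of the functions $r^{-it}$, where $r=h/k$ and $h,k\le xX\le H/X$. The moduli of the coefficients add up to at most $T^4$. It thus suffices to treat a single $r$, and we call an error negligible if it is $O_{N,\theta}(T^{-N})$ for every $N$. We apply the explicit formula (see \cite{ik}, Theorem 5.12)
\begin{align*}
\sum_\gamma f(\gamma)={}&f\left(\tfrac i2\right)+f\left(-\tfrac i2\right)+\frac1{2\pi}\int f(t)\Omega(t)\,dt\\
&-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\left(\hat f(\log n)+\hat f(-\log n)\right),
\end{align*}
where $\Omega(t)=\Re\frac{\Gamma'}\Gamma(\frac14+\frac{it}2)-\log\pi$, to the entire function $f(t)=\omega((t-T)/H)r^{-it}$.

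Since $\omega$ decays rapidly in horizontal strips, the terms $f(\pm\frac i2)$ and the zeros with $|\gamma-T|>T/X=HX$ are negligible. For $r=1$ the integral equals $\kappa HL$ with $\kappa=1+O(1/L)$, by Stirling's formula. For $r\ne1$ we have $|\log r|\ge X/H$, and repeated integration by parts shows that the integral is negligible. If $r\neq n$, then $|\log(r/n)|\ge1/(h+1)>1/H$. So $\hat f(-\log n)$ equals $H$ for $r=n$ and vanishes otherwise; in other words, it equals $H\,\E(U(h)\overline{U(k)U(n)})$. This produces the term $\overline A$. In the same way $\hat f(\log n)$ produces the term $A$, and the lemma follows.
\medskip

Finally, we need an approximate functional equation for
$$
G(s)=\zeta'(s)+\zeta(s)\log x.
$$
We write $D_u(z;t)$ for the value of $D_u(z)$ at $U_p=p^{-it}$.

\begin{Lemma}\label{afe}
For $|t-T|\le T/X$ and $|z|\le1/L$,
$$
G\left(\tfrac12+it+z\right)=D_x(z;t)+O\left(|D_y(-\overline z;t)|+1\right).
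$$
\end{Lemma}

\noindent {\bf Proof.} Let $s=\frac12+it+z$. We apply Perron's formula on $\Re w=1$ to $\zeta(s+w)$ and to $\zeta(1-s+w)$. In the first integral we move the line to $\Re w=-1/L$. In the second we move it to $\Re w=1/L$ and replace $w$ by $-w$. The pole of the zeta-function contributes $O(1/T)$ in both cases, so that
\begin{align*}
D_x(z;t)&=G(s)+\frac1{2\pi i}\int_{(-1/L)}\zeta(s+w)\frac{x^w}{w^2}\,dw+O(1/T),\\
\overline{D_y(-\overline z;t)}&=\frac1{2\pi i}\int_{(-1/L)}\zeta(1-s-w)\frac{y^{-w}}{w^2}\,dw+O(1/T).
\end{align*}
Write the functional equation as $\zeta(s)=\Delta(s)\zeta(1-s)$. Since $\Delta(s)\ll1$, it remains to show that
\begin{equation}\label{diff}
\int_{(-1/L)}\zeta(1-s-w)\left(\Delta(s+w)x^w-\Delta(s)y^{-w}\right)\frac{dw}{w^2}\ll1.
\end{equation}
For $|w|\le X$ and $|\Re w|\le1/L$, Stirling's formula gives $\frac{\Delta'}\Delta(s+w)=-\log(xy)+O(1/X)$. Hence the bracket in (\ref{diff}) is $O(|w|/X)$ for $|w|\le X$. For $|w|>X$ it is $O((T+|w|)^{2/L})$. By the Lindel\"of hypothesis, $\zeta(1-s-w)\ll_\eta(T+|w|)^\eta$ on the whole line, for every $\eta>0$. So the integral is $O_\eta(T^{2\eta}/X)$ for small $\eta$, and the choice $\eta=\theta/4$ proves (\ref{diff}).

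\section{Proof of Theorem \ref{four}}

We keep the notation of the last section. The number $\theta\le\eps/4$ will be fixed below. If $c$ is small in terms of $\theta$, every $V$ in the theorem is admissible in Lemma \ref{weight}.

Write $A=A_0+A_1$, where $A_0$ contains the primes $p\le X$. By (\ref{wc}) and (\ref{hoef}),
$$
\|A_0\|_W\ll\theta,\qquad\|A_1\|_W\ll1,\qquad\E_WA_1=0.
$$
Thus Lemma \ref{landau} gives $\M1=1+O(\theta)$. Together with H\"older's inequality and (\ref{du}) it also gives, for $|z|\le1/L$,
\begin{equation}\label{second}
\M|D_x(z)|^2\ll\theta^{-3/2}(VL)^2\qquad\mbox{and}\qquad\M|D_y(z)|^2\ll(\theta VL)^2.
\end{equation}

First we evaluate the mean of $\zeta'(\rho)=G(\rho)$. By Lemma \ref{afe}, the Cauchy--Schwarz inequality, (\ref{second}) and Lemma \ref{landau},
$$
\M\zeta'(\rho)=\E_W\left((\kappa-A-\overline A)D_x(0)\right)+O(\theta VL).
$$
We integrate over the $U_p$ with $p>X$, which do not occur in $W$ or $A_0$. This turns $D_x(0)$ into $D_x^\flat$, it turns $A_1D_x(0)$ into zero, and it turns $\overline{A_1}D_x(0)$ into
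$$
\frac1L\sum_{p^k\le x,\ p>X}\frac{\log p}{p^k}D^\flat_{x/p^k}.
$$
Let $\mu=\E_WP(0)$, so that $\mu\ll V$. By (\ref{dflat}) we have $\E_WD_u^\flat=\mu\log u+O(\theta VL)$. By (\ref{dflat}) and (\ref{wb}) we also have $\|D_x^\flat\|_W\ll VL$, so the terms involving $A_0$ and $\overline{A_0}$ contribute $O(\theta VL)$. Mertens' estimate $\sum_{n\le u}\Lambda(n)/n=\log u+O(1)$ and $\log x=L(1+O(\theta))$ now yield
\begin{align*}
\M\zeta'(\rho)&=\mu\log x-\frac\mu L\sum_{p^k\le x,\ p>X}\frac{\log p}{p^k}\log\frac x{p^k}+O(\theta VL)\\
&=\mu\left(\log x-\frac{(\log x)^2}{2L}\right)+O(\theta VL)=\tfrac12\mu L+O(\theta VL).
\end{align*}
The implied constant is absolute, and $\Re(e^{-i\phi}\mu)\ge\frac12V$ by (\ref{wa}). We may therefore fix $\theta$ so small that
\begin{equation}\label{first}
\M\,\Re\left(e^{-i\phi}\zeta'(\rho)\right)\ge\tfrac15VL\qquad\mbox{and}\qquad\M1\le2.
\end{equation}

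Next we control the size of $G(s)$ near the zeros. Let
$$
b(\gamma)=\frac1{VL}\max_{|z|\le1/(2L)}|G(\rho+z)|.
$$
By Cauchy's formula, $(VLb(\gamma))^2$ is at most a constant times the mean of $|G(\rho+z)|^2$ over the circle $|z|=1/L$. Hence Lemma \ref{afe} and (\ref{second}) show that $\M b^2\le C_1$, where $C_1$ depends only on $\theta$. Consider
$$
\Phi(\gamma)=\frac{\Re(e^{-i\phi}\zeta'(\rho))}{VL}-\frac{b(\gamma)^2}{20C_1}-\frac1{20}.
$$
By (\ref{first}) we have $\M\Phi\ge\frac15-\frac1{20}-\frac1{10}=\frac1{20}$. On the other hand, $|\zeta'(\rho)|\le VLb(\gamma)$ implies
\begin{equation}\label{phi}
\Phi(\gamma)\le b(\gamma)-\frac{b(\gamma)^2}{20C_1}\le5C_1.
\end{equation}
Each zero has weight $O(X^2/(HL))$ in $\M$. So the number of zeros with $|\gamma-T|\le T/X$ and $\Phi(\gamma)>0$ is $\gg_\theta HL/X^2=T^{1-4\theta}L$, and this exceeds $T^{1-\eps}$ for large $T$.

Any such zero satisfies $\Re(e^{-i\phi}\zeta'(\rho))\ge\frac1{20}VL$; in particular it is simple. By (\ref{phi}) it also satisfies $b(\gamma)\le20C_1$. Since $(x^s\zeta(s))'=x^sG(s)$ and $\zeta(\rho)=0$, we obtain for $|s-\rho|\le1/(2L)$
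$$
\zeta(s)=\int_\rho^sx^{w-s}G(w)\,dw\ll C_1V.
$$
This completes the proof of Theorem \ref{four}.

\section{Concluding remarks}

i) Theorem \ref{four} gives some information on the critical line itself. By (\ref{lin}), for fixed real $u$ and $V\to\infty$,
$$
\zeta\left(\rho+\frac{iu}{|\zeta'(\rho)|}\right)=iu\,\frac{\zeta'(\rho)}{|\zeta'(\rho)|}+o(1).
$$
Passing to a subsequence, we see that the closure of the curve $t\mapsto\zeta(\frac12+it)$ contains a whole straight line through the origin. Since $\phi$ is arbitrary, it contains at least two such lines. Ramachandra's conjecture would follow if the half-plane in Theorem \ref{four} could be replaced by an arbitrarily narrow sector. Our weight gives no such control, because it leaves the primes $p>T^\theta$ untouched.
\medskip

ii) If oscillation is permitted, no exceptional set is needed. For every $\alpha\in(0,\frac12)$ the values of $\zeta(s)$ on the curve
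$$
s=\tfrac12+\exp(-(\log t)^\alpha)\sin(t^2)+it
$$
are dense. Indeed, by Theorem \ref{three} this curve passes within $O(1/t)$ of infinitely many $a$-points for each $a\ne0$, and $\zeta'(s)\ll t^\eps$ there.
\medskip

iii) We expect that Theorem \ref{one} holds for every $\alpha$ and every $\nu$. The exceptional set arises because Theorem \ref{three} determines the distance of an $a$-point from the line only up to the factor $C$. It would be interesting to know whether $C$ can be taken arbitrarily close to one.

\end{document}
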